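\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ddc}{dd^c}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\begin{document}
\title{The Calabi problem for higher characteristic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In Mabuchi's work \cite{M1} on extremal K\"ahler manifolds, critical metrics
have to be taken relative to an algebraic torus, because of an obstruction found
in \cite{M2}. Futaki \cite{F} identified this obstruction with integral
invariants attached to the Todd polynomials
$\operatorname{Td}_1,\dots,\operatorname{Td}_n$. The first of these is the
classical obstruction to the harmonicity of the first Chern form, that is, to
constant scalar curvature. This leads to two questions about a characteristic
polynomial $\Phi$ of degree $k$ and a fixed K\"ahler class.
\begin{enumerate}
\item Which representatives of the class $\Phi(M)$ are the $\Phi$-forms of
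K\"ahler metrics?
\item Is there a K\"ahler metric whose $\Phi$-form is harmonic?
\end{enumerate}
For $k=1$, the first is the Calabi problem, solved by Yau \cite{Y}, and the
second is a question of stability. For $k\geq2$, questions of the first type go
back to Bott and Chern \cite{BC} (see \cite{P1}). For the second, Bando \cite{B}
found an obstruction when $\Phi=c_k$, and Pingali \cite{P2} constructed examples
by perturbation and by symmetry reduction.

We answer both questions in the H\"older classes $C^\beta$, $\beta>2-2/k$, where
the $\Phi$-form of a metric is well defined as a current. The answer is a
dichotomy. If $k\geq2$ and $\Phi$ is not a multiple of $c_k$, then there is no
obstruction at all, on any compact K\"ahler manifold and in any K\"ahler class.
This covers all higher Todd forms and Chern character forms. For $c_k$, Bando's
obstruction persists at this regularity.

These are theorems about weak solutions, and they fall short of solving the
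smooth problems. The smooth version of (1) has in general no solution for
$2\leq k<n$ (Remark 6.3). We do not settle it for $k=n$, nor do we settle the
smooth version of (2). No new extremal or critical metric is produced.

The method is the iteration of Nash \cite{N}, with mollification as in
Conti--De~Lellis--Sz\'ekelyhidi \cite{CDS}. The closest earlier result known to
us is that of Lewicka--Pakzad \cite{LP} on very weak solutions of the real
Monge--Amp\`ere equation in the plane, which is an analogue of our case $k=2$.
The exponent $2-2/k$, and oscillation in $k-1$ directions, occur in the study of
the distributional Hessian determinant by Baer--Jerison \cite{BJ}. The
telescoping argument in Section 3 is modelled on the integration of H\"older
forms (cf.\ \cite{Z}). The new ingredient is a resonance of $k$ waves in the
K\"ahler potential. Its effect is measured by the values of $\Phi$ on matrices
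of rank less than $k$, and this singles out the Chern forms.

\section{Statement of results}

Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension
$n$, and fix $k$ with $2\leq k\leq n$. Put
$$
\ddc:=\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial,\qquad \beta_0:=2-\frac2k .
$$
By $\|\ \|_\beta$ we denote the $C^\beta$-norm defined by $\omega_0$, which is a
H\"older norm if $\beta$ is not an integer. For $(1,1)$-forms, $\|\ \|_0$ is the
supremum of the operator norm. Let $\K$ be the set of smooth K\"ahler forms
cohomologous to $\omega_0$. Let $\K^+$ be the set of closed positive
$(1,1)$-forms in the same class which are of class $C^\beta$ for some
$\beta\in(\beta_0,2)$.

Let $\Phi$ be a real polynomial in $c_1,\dots,c_k$ of weighted degree $k$. We
regard it as an invariant polynomial on $n\times n$ matrices, and use the same
letter for its polarization. For $\omega\in\K$, let $F$ be $\sqrt{-1}/2\pi$
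times the curvature, and put $\Phi(\omega):=\Phi(F,\dots,F)$.

\medskip
{\em Definition $2.1$.} (a) For $\omega\in\K^+$, the current $\Phi(\omega)$ is
the weak limit of $\Phi(\omega_j)$, where $\omega_j\in\K$ is any sequence which
converges uniformly to $\omega$ and is bounded in $C^\beta$ for some
$\beta>\beta_0$. Proposition 3.3 shows that this is well defined.

\smallskip\noindent
(b) We call $\Phi(\omega)$ {\it harmonic\/} if it is an $L^2$-form orthogonal,
with respect to $\omega$, to all exact forms.

\medskip
{\bf Theorem A.} {\em Assume that $\Phi$ is not a multiple of $c_k$. A real
$(k,k)$-current $\Psi$ is equal to $\Phi(\omega)$ for some $\omega\in\K^+$ if
and only if
$$
\Psi=\Phi(\omega_0)-\ddc D
$$
for a H\"older continuous real $(k-1,k-1)$-form $D$. In particular, every smooth
closed real $(k,k)$-form representing $\Phi(M)$ occurs. The solution can be
chosen with $\|\omega-\omega_0\|_0$ arbitrarily small, while
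$\|\omega\|_{\beta_0}$ stays bounded.}

\medskip
Thus the exponent in Definition 2.1 cannot be lowered to $\beta_0$ for such
$\Phi$.

\medskip
{\bf Theorem B.} {\em Assume that $\Phi$ is not a multiple of $c_k$. Then there
exists $\omega\in\K^+$, arbitrarily close to $\omega_0$ in $C^0$, such that
$\Phi(\omega)$ is harmonic.}

\medskip
The hypothesis holds for $\operatorname{ch}_k$ and $c_1^k$, which do not vanish
on matrices of rank one. It also holds for $\operatorname{Td}_k$, since
$\Bbb P^k$ and $(\Bbb P^1)^k$ have the same Todd genus but different Euler
numbers. Hence, for each $k\geq2$, every K\"ahler class contains metrics with
harmonic $k$-th Todd form, whether or not the obstruction of \cite{M2} vanishes.
The exclusion of $c_k$ is necessary in every degree.

\medskip
{\bf Theorem C.} {\em Let $(M,L)$ be a polarized toric manifold of dimension
$n=k$, and let $\omega_0\in c_1(L)$ be torus-invariant, with moment map $\mu$
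and moment polytope $\Delta$.
\begin{enumerate}
\item[(a)] If the barycenter of $\Delta$ differs from the mean of its vertices,
then no $\omega\in\K^+$ has harmonic $c_n(\omega)$. This applies to the blow-up
of $\Bbb P^n$ at a point.
\item[(b)] If a smooth form $\Psi$ equals $c_n(\omega)$ for elements
$\omega\in\K^+$ arbitrarily close to $\omega_0$ in $C^0$, then $\int_M\mu\,\Psi$
is the sum of the vertices of $\Delta$.
\end{enumerate}}

\section{Characteristic forms of H\"older metrics}

Let $\omega,\omega'\in\K$, with metrics $g$ and $g'=g(1+N)$, where $N$ is an
endomorphism of the tangent bundle. Put $g_t:=g(1+tN)$ and
$N_t:=(1+tN)^{-1}N$, and let $F_t$ be the normalized curvature of $g_t$. The
formula of Bott--Chern \cite{BC} states that
$$
\Phi(\omega')-\Phi(\omega)=-\ddc B(\omega,\omega'),\qquad
B(\omega,\omega'):=k\int_0^1\Phi(N_t,F_t,\dots,F_t)\,dt ,
\leqno{(3.1)}
$$
and $B(\omega,\omega')$ is a real $(k-1,k-1)$-form. If $\nabla'$ denotes the
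$(1,0)$-part of the connection of $g$, then
$$
F_t=F_0+\frac{\sqrt{-1}}{2\pi}\,
\bar\partial\left\{t(1+tN)^{-1}\nabla'N\right\}.
\leqno{(3.2)}
$$

Fix a partition of unity $\{\chi_a\}$ subordinate to a finite cover by
coordinate charts, and an even mollifier $\rho_\ell$ of small radius $\ell$. For
a function or a form $v$, put $S_\ell v:=\sum_a(\chi_av)*\rho_\ell$. For a
K\"ahler form $\omega=\omega_0+\ddc u$ with $\int_Mu\,\omega_0^n=0$, we instead
put
$$
\omega^{(\ell)}:=\omega_0+\ddc S_\ell u .
$$
This belongs to $\K$ for small $\ell$. By the Schauder estimates, the forms
$\ddc(\chi_au)$ are as regular as $\omega$. Hence $\omega^{(\ell)}$ satisfies
the usual estimates for mollifications.

\medskip
{\bf Proposition 3.3.} {\em For $\omega\in\K^+$, the limit in Definition $2.1$
exists and is independent of the sequence. For small $\ell$, we have
$$
\Phi(\omega)=\Phi(\omega^{(\ell)})-\ddc D_\ell ,
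$$
where $D_\ell$ is H\"older continuous and $\|D_\ell\|_0\to0$ as $\ell\to0$.}

\medskip
Proof. Let $\omega$ be of class $C^\beta$ with $\beta_0<\beta<2$. Then
$$
\|\omega^{(\ell)}-\omega\|_r\leq C\ell^{\beta-r}\ \ (r=0,1),\qquad
\|\omega^{(\ell)}\|_r\leq C\ell^{\beta-r}\ \ (r=2,3).
$$
In $B(\omega^{(\ell)},\omega^{(\ell/2)})$, the factor $N_t$ is therefore
$O(\ell^\beta)$, and each $F_t$ is $O(\ell^{\beta-2})$. One differentiation
costs a factor $\ell^{-1}$. With $\eta:=k(\beta-\beta_0)>0$, we obtain
$$
\|B(\omega^{(\ell)},\omega^{(\ell/2)})\|_r\leq C\ell^{\eta-r},\qquad r=0,1 .
$$
Hence $D_\ell:=\sum_{i\geq0}B(\omega^{(2^{-i}\ell)},\omega^{(2^{-i-1}\ell)})$
converges in $C^\gamma$ for $0<\gamma<\min(\eta,1)$, and
$\|D_\ell\|_0\leq C\ell^\eta$. Here $C$ depends only on $\beta$, on
$\|\omega\|_\beta$ and on a positive lower bound for $\omega$.

Now let $\omega_j$ be as in Definition 2.1. Applying the above to the smooth
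form $\omega_j$, we get from (3.1)
$$
\Phi(\omega_j)=\Phi(\omega_j^{(\ell)})-\ddc D_{j,\ell},\qquad
\|D_{j,\ell}\|_0\leq C\ell^\eta ,
$$
uniformly in $j$. For fixed $\ell$, the forms $\omega_j^{(\ell)}$ converge
smoothly to $\omega^{(\ell)}$. Letting first $j\to\infty$ and then $\ell\to0$,
we see that $\Phi(\omega_j)$ converges weakly to a limit depending only on
$\omega$. Taking the sequence $\omega^{(2^{-j}\ell)}$ gives the asserted
formula. \qed

\medskip
Together with (3.1), this proves the ``only if'' part of Theorem A.

\section{A resonance of $k$ waves}

In this section and the next, $\Phi$ is not a multiple of $c_k$. For a
$(1,0)$-covector $\xi$, put $e_\xi:=(\sqrt{-1}/2\pi)\,\xi\wedge\bar\xi$. Let
$E_\xi$ be the endomorphism of rank one obtained from $e_\xi$ by raising an
index with the metric under consideration.

On matrices supported in a $(k-1)\times(k-1)$ block, $c_k$ vanishes, while
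$c_1,\dots,c_{k-1}$ are algebraically independent. Hence $\Phi$ does not vanish
identically on the Hermitian matrices in such a block. These are spanned by the
$E_\xi$ with $\xi\in\Bbb C^{k-1}$. So there exist
$\xi_1,\dots,\xi_k\in\Bbb C^{k-1}$ with
$\Phi(E_{\xi_1},\dots,E_{\xi_k})\neq0$. This condition is open, so we may assume
that any $k-1$ of the $\xi_j$ are linearly independent. They then satisfy a
linear relation all of whose coefficients are nonzero. After multiplying the
$\xi_j$ by these coefficients, and replacing $\Phi$ by $-\Phi$ if necessary, we
have
$$
\xi_1+\dots+\xi_k=0,\qquad (-1)^k\,\Phi(E_{\xi_1},\dots,E_{\xi_k})>0 .
\leqno{(4.1)}
$$
The change of sign affects neither Theorem A nor Theorem B. By unitary
invariance, every $(k-1)$-dimensional space of $(1,0)$-covectors is spanned by a
$k$-tuple satisfying (4.1).

\medskip
{\em Definition $4.2$.} A {\it cell\/} is a coordinate open set $U$ together
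with real linear functions $x_1,\dots,x_k$ of the coordinates, such that
$x_1+\dots+x_k=0$ and any $k-1$ of the $\partial x_j$ are linearly independent.
We write $e_j:=e_{\partial x_j}$, $E_j:=E_{\partial x_j}$ and
$\E:=e_1\wedge\dots\wedge e_{k-1}$. The product of any $k-1$ distinct forms
$e_j$ is equal to $\E$.

\medskip
{\bf Lemma 4.3.} {\em There exist cells $U_1,\dots,U_m$ and constants
$\delta_0\in(0,1/2)$ and $C_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\|\omega-\omega_0\|_0\leq\delta_0$, then on each cell
$(-1)^k\Phi(E_1,\dots,E_k)\geq1/C_0$, where the $E_j$ are formed with $\omega$.
\item[(b)] If $D$ is a smooth real $(k-1,k-1)$-form with
$\|D\|_0\leq\varepsilon$, $\varepsilon>0$, then
$$
D+C_0\varepsilon\,\omega_0^{k-1}=\sum_{\nu=1}^m p_\nu^k\,\E_\nu ,
$$
where $p_\nu$ is a smooth function supported in a fixed compact subset of
$U_\nu$, and $\|p_\nu\|_0\leq C\varepsilon^{1/k}$. For each $r$, the norm
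$\|p_\nu\|_r$ is bounded by a fixed power of
$2+\varepsilon+\varepsilon^{-1}+\|D\|_r$.
\end{enumerate}}

\medskip
Proof. Fix a point of $M$. There, the real $(k-1,k-1)$-forms are spanned by
finitely many forms $e_{\zeta_1}\wedge\dots\wedge e_{\zeta_{k-1}}$ with
orthonormal $\zeta_i$. Completing the $\zeta_i$ to an orthonormal basis, we see
that each of these forms is a term in an expression of $\omega_0^{k-1}$ as a
positive combination of forms of the same kind. Averaging these expressions, we
write $\omega_0^{k-1}$ as a combination, with strictly positive coefficients, of
a finite spanning family of such forms. By (4.1), each member of the family is a
positive multiple of the form $\E_\nu$ of a cell around the point. After
shrinking the cells, (a) holds on them for small $\delta_0$.

Choose a linear right inverse $(L_\nu)$ of the map
$(t_\nu)\mapsto\sum t_\nu\E_\nu$. Near the point we still have
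$\omega_0^{k-1}=\sum a_\nu\E_\nu$, with smooth positive functions $a_\nu$. Then
$$
D+C_0\varepsilon\,\omega_0^{k-1}
=\sum_\nu\{C_0\varepsilon a_\nu+L_\nu(D)\}\,\E_\nu ,
$$
and for large $C_0$ the coefficients lie between $\varepsilon$ and
$C\varepsilon$. Cover $M$ by finitely many such neighbourhoods, and take smooth
functions $\psi_a\geq0$ supported in them with $\sum_a\psi_a^k=1$. The products
of $\psi_a$ with the $k$-th roots of the coefficients are the required
$p_\nu$. \qed

\medskip
The following is the main step.

\medskip
{\bf Proposition 4.4.} {\em There exist a constant $C_1$ and, for each integer
$r\geq0$, a constant $c=c(r)$ with the following property. Let $\omega\in\K$
satisfy $\|\omega-\omega_0\|_0\leq\delta_0$, and let $p$ be a smooth real
function supported in the fixed compact subset of one of the cells above.
Suppose that $\Lambda\geq2$ bounds $\|\omega\|_{r+4}$ and $\|p\|_{r+4}$. Then
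for $\lambda\geq\Lambda^c$ there exist $\omega_\lambda\in\K$ and a smooth real
form $R_\lambda$ such that
$$
\Phi(\omega_\lambda)-\Phi(\omega)=-\ddc(p^k\E+R_\lambda),
$$
and}
\begin{align*}
\|\omega_\lambda-\omega\|_0+\|R_\lambda\|_0&\leq\Lambda^c\lambda^{-2/k},\\
\|\omega_\lambda-\omega\|_{\beta_0}&\leq C_1\|p\|_0+\Lambda^c\lambda^{-1},\\
\|\omega_\lambda\|_r+\|R_\lambda\|_r&\leq\lambda^c .
\end{align*}

\medskip
Proof. In this proof, $O(\lambda^a)$ denotes a quantity bounded by $\lambda^a$
times a fixed power of $\Lambda$.

\smallskip\noindent
{\em Step $1$}: For $\theta=(\theta_1,\dots,\theta_{k-1})$, put
$\theta_k:=-(\theta_1+\dots+\theta_{k-1})$, and define
$$
\tau(z,\theta):=(-1)^k(k-1)!\sum_{i,j=1}^k
\Phi(E_i,E_1,\dots,\widehat{E_j},\dots,E_k)\,
\cos\theta_i\prod_{l\neq j}\cos\theta_l ,
$$
where $z$ is the point of the cell at which the $E_l$ are evaluated. We compute
the mean $\bar\tau(z)$ over $\theta\in(\Bbb R/2\pi\Bbb Z)^{k-1}$. The mean of
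$\cos\theta_1\cdots\cos\theta_k$ is $2^{1-k}$, and this accounts for the terms
with $i=j$. If $k\geq3$ and $i\neq j$, then the $\theta_l$, $l\neq j$, are
independent variables, and at least one of their cosines occurs exactly once. So
these terms have mean zero. If $k=2$, then all four terms are equal. Therefore
$$
\bar\tau=b_k\,(-1)^k\Phi(E_1,\dots,E_k),\qquad
b_2=2,\quad b_k=k!\,2^{1-k}\ \ (k\geq3).
$$
By Lemma 4.3(a), $\bar\tau$ has a uniform positive lower bound. Moreover, we
have a finite expansion
$$
\tau(z,\theta)=\bar\tau(z)+\sum_{0\neq v\in\Bbb Z^{k-1}}
f_v(z)\cos(v\cdot\theta).
\leqno{(4.5)}
$$

\smallskip\noindent
{\em Step $2$}: Put $P:=p\,\bar\tau^{-1/k}$ and
$$
\omega_\lambda:=\omega+\ddc\Bigl\{\lambda^{-\beta_0-2}\,P
\sum_{j=1}^k\cos(\lambda x_j)\Bigr\}.
$$
Since $\ddc\cos(\lambda x_j)=-\lambda^2\cos(\lambda x_j)\,e_j$, we have
$$
\omega_\lambda-\omega=-\lambda^{-\beta_0}P\sum_j\cos(\lambda x_j)\,e_j+h,
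\qquad \|h\|_s=O(\lambda^{s-\beta_0-1})\quad(s\leq2).
$$
Thus $\omega_\lambda$ is K\"ahler when $c$ is large, and
$$
\|\omega_\lambda-\omega\|_s\leq\{C\|p\|_0+O(\lambda^{-1})\}\,
\lambda^{s-\beta_0},\qquad s=0,1,2 .
$$
By interpolation, this gives the $C^{\beta_0}$-estimate.

We now insert $\omega'=\omega_\lambda$ in (3.1) and (3.2). As $\beta_0\geq1$, we
have $\nabla N=O(1)$ and $|N|\,|\nabla^2N|=O(1)$. Hence
\begin{align*}
N_t&=-\lambda^{-\beta_0}P\sum_j\cos(\lambda x_j)\,E_j+O(\lambda^{-\beta_0-1}),\\
F_t&=-t\,\lambda^{2/k}P\sum_j\cos(\lambda x_j)\,E_j\otimes e_j+O(1).
\end{align*}
The powers of $\lambda$ cancel in the leading term of
$\Phi(N_t,F_t,\dots,F_t)$, because $\beta_0=(k-1)\cdot2/k$. Also
$e_j\wedge e_j=0$, and any product of $k-1$ distinct $e_j$ is $\E$. Therefore
$$
B(\omega,\omega_\lambda)
=P^k\,\tau(z,\lambda x_1,\dots,\lambda x_{k-1})\,\E+O(\lambda^{-2/k}).
\leqno{(4.6)}
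$$

\smallskip\noindent
{\em Step $3$}: We remove the oscillating terms of (4.6). For $v\neq0$, put
$y_v:=\sum_{j<k}v_jx_j$, and choose $j$ with $v_j\neq0$. Then
$\E=e_{\partial y_v}\wedge\E_v'$, where $\E_v'$ is $v_j^{-2}$ times the product
of the $e_l$ with $l<k$, $l\neq j$. Hence
$$
\lambda^{-2}\ddc\{P^kf_v\cos(\lambda y_v)\,\E_v'\}
=-P^kf_v\cos(\lambda y_v)\,\E+O(\lambda^{-1}).
$$
Define
$$
R_\lambda:=B(\omega,\omega_\lambda)-p^k\E
+\lambda^{-2}\sum_{v}\ddc\{P^kf_v\cos(\lambda y_v)\,\E_v'\}.
$$
Since $P^k\bar\tau=p^k$, (4.5) and (4.6) give $R_\lambda=O(\lambda^{-2/k})$.
Since $\ddc\ddc=0$, (3.1) gives the asserted identity. Finally,
$\omega_\lambda$ and $R_\lambda$ are explicit expressions involving at most four
derivatives of $\omega$ and $p$. Their $C^r$-norms are therefore bounded by a
fixed power of $\Lambda\lambda$, which gives the last estimate. \qed

\section{Proof of Theorems A and B}

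We prove the ``if'' part of Theorem A together with Theorem B. To each
$\omega\in\K$ we assign a target $\Psi(\omega)$. For Theorem A, it is the given
current $\Psi$. For Theorem B, it is the $\omega$-harmonic representative of
$\Phi(M)$, which is a real $(k,k)$-form.

\medskip
{\bf Lemma 5.1.} {\em Let $\omega,\omega'\in\K$ lie within $1/2$ of $\omega_0$
in $C^0$, and have $C^1$-norm at most $A$. Then
$\Psi(\omega')-\Psi(\omega)=\ddc\sigma$ for a smooth real form $\sigma$ with}
$$
\|\sigma\|_1\leq C_A\,\|\omega'-\omega\|_0^{1/(2n)} .
$$

\medskip
Proof. Only the harmonic case needs proof. A harmonic form minimizes the
$L^2$-norm in its class, so $\Psi(\omega)$ is uniformly bounded in $L^2$. The
leading coefficients of the elliptic operator $d+d_\omega^*$ are bounded in
$C^1$, and the others in $C^0$. The $W^{1,p}$-estimates then give
$\|\Psi(\omega)\|_0\leq C_A$, and likewise for $\omega'$. The form
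$T:=\Psi(\omega')-\Psi(\omega)$ is exact, so
$$
(T,T)_{\omega'}=(\Psi(\omega),T)_\omega-(\Psi(\omega),T)_{\omega'} .
$$
It follows that
$$
\|T\|_{L^2}\leq C\|\omega'-\omega\|_0 ,
\leqno{(5.2)}
$$
and hence $\|T\|_{L^{4n}}\leq C_A\|\omega'-\omega\|_0^{1/(2n)}$. Let $G$ be the
Green operator of $\omega_0$. By the $\partial\bar\partial$-lemma,
$T=\ddc\sigma$, where $\sigma$ is the real part of a constant multiple of
$\bar\partial^*\partial^*G^2T$. This operator maps $L^{4n}$ boundedly to
$W^{2,4n}\subset C^1$. \qed

\medskip
By hypothesis, or by the $\partial\bar\partial$-lemma, we have
$\Psi(\omega_0)=\Phi(\omega_0)-\ddc D_0$, where $D_0$ is of class $C^\gamma$ for
some $\gamma\in(0,1)$. Put $\varepsilon_0:=\max(1,\|D_0\|_0)$. A pair
$(\omega,D)$, with $\omega\in\K$ and $D$ a real $(k-1,k-1)$-form of class
$C^\gamma$, will be called {\it admissible\/} if
$$
\Psi(\omega)=\Phi(\omega)-\ddc D .
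$$

{\bf Proposition 5.3.} {\em There is a constant $C_2$ such that, for every
$A>0$, there exists $K\geq2$ with the following property. Let $\Lambda\geq2$ and
$\Lambda^{-1}\leq\varepsilon\leq\varepsilon_0$. Let $(\omega,D)$ be admissible,
with
$$
\|\omega-\omega_0\|_0\leq\delta_0/2,\quad\|\omega\|_1\leq A,\quad
\|D\|_0\leq\varepsilon,\quad\|\omega\|_3+\|D\|_\gamma\leq\Lambda .
$$
Then there exists an admissible pair $(\omega',D')$ with}
\begin{gather*}
\|\omega'-\omega\|_0\leq\Lambda^{-1},\qquad
\|\omega'-\omega\|_{\beta_0}\leq C_2\,\varepsilon^{1/k},\\
\|D'\|_0\leq\Lambda^{-1},\qquad\|\omega'\|_3+\|D'\|_\gamma\leq\Lambda^K .
\end{gather*}

\medskip
Proof. Let $s$ be a large constant, to be chosen independently of $\Lambda$,
$\varepsilon$, $\omega$ and $D$. Put $\ell:=\Lambda^{-s}$,
$\tilde\omega:=\omega^{(\ell)}$ and $\tilde D:=S_\ell D$. Then
$$
\|\tilde\omega-\omega\|_2\leq C\ell\Lambda,\qquad
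\|\tilde\omega\|_3\leq C\Lambda,\qquad
\|\tilde D-D\|_0\leq C\ell^\gamma\Lambda .
$$
Each $C^r$-norm of $\tilde\omega$ and $\tilde D$ is bounded by a power of
$\Lambda$ depending only on $r$ and $s$. The form $B_0:=B(\tilde\omega,\omega)$
satisfies $\|B_0\|_0\leq C\ell\Lambda^{2k-1}$, and $\|B_0\|_1$ is bounded by a
fixed power of $\Lambda$.

For large $s$ we have $\|\tilde D\|_0\leq2\varepsilon$, and Lemma 4.3(b) gives
$$
\tilde D+2C_0\varepsilon\,\omega_0^{k-1}=\sum_{\nu=1}^mp_\nu^k\,\E_\nu .
$$
Since $\varepsilon\geq\Lambda^{-1}$, each $C^r$-norm of $p_\nu$ is bounded by a
power of $\Lambda$. Starting from $\tilde\omega$, apply Proposition 4.4
successively to $p_1,\dots,p_m$, taking $r=4(m-\nu)+3$ in the $\nu$-th step.
That step bounds the norm of the metric which the next step requires. We may
therefore choose each frequency to be a fixed power of $\Lambda$, so large that
the error terms $\Lambda^c\lambda^{-2/k}$ and $\Lambda^c\lambda^{-1}$ of the
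step are at most $\ell$. For large $s$, all the intermediate metrics stay within
$\delta_0$ of $\omega_0$.

Let $\omega'$ be the last metric, and let $R$ be the sum of the remainders.
Because $\ddc\omega_0^{k-1}=0$, we have
$$
\Phi(\omega')=\Phi(\tilde\omega)-\ddc(\tilde D+R),\qquad\|R\|_0\leq m\ell .
$$
Moreover,
$$
\|\omega'-\omega\|_0\leq C\ell\Lambda,\qquad
\|\omega'-\omega\|_{\beta_0}\leq C\varepsilon^{1/k}+C\ell\Lambda ,
$$
with $C$ independent of $A$ and $s$. Since
$\Lambda^{-1}\leq\varepsilon^{1/k}$, this gives the first two estimates for
large $s$. It also bounds $\|\omega'\|_1$ in terms of $A$ and $\varepsilon_0$.

By Lemma 5.1, $\Psi(\omega')=\Psi(\omega)+\ddc\sigma$ with
$\|\sigma\|_1\leq C_A(\ell\Lambda)^{1/(2n)}$. Using
$\Phi(\omega)=\Phi(\tilde\omega)-\ddc B_0$, we find that $(\omega',D')$ is
admissible for
$$
D':=D-\tilde D-R+B_0-\sigma .
$$
As $\Lambda\geq2$, a sufficiently large choice of $s$ absorbs all constants and
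gives $\|D'\|_0\leq\Lambda^{-1}$. With $s$ fixed, the norms $\|\omega'\|_3$ and
$\|D'\|_\gamma$ are bounded by a fixed power of $\Lambda$. \qed

\medskip
We now complete the proof. Let $0<\delta\leq\delta_0/2$. Put
$A:=\|\omega_0\|_{\beta_0}+C_2(\varepsilon_0^{1/k}+1)$, and take $K$ as in
Proposition 5.3. Define
$$
\Lambda_{j+1}:=\Lambda_j^K,\qquad\varepsilon_{j+1}:=\Lambda_j^{-1},
$$
where $\Lambda_0\geq2+\|\omega_0\|_3+\|D_0\|_\gamma$ is so large that
$\sum_j\Lambda_j^{-1}\leq\delta$ and $\sum_j\Lambda_j^{-1/k}\leq1$. Starting
from $(\omega_0,D_0)$, Proposition 5.3 inductively yields admissible pairs
$(\omega_j,D_j)$ with
\begin{gather*}
\|\omega_j-\omega_0\|_0\leq\delta,\qquad\|\omega_j\|_{\beta_0}\leq A,\\
\|D_j\|_0\leq\varepsilon_j,\qquad\|\omega_j\|_3+\|D_j\|_\gamma\leq\Lambda_j .
\end{gather*}
For $j\geq1$, we have
$$
\|\omega_{j+1}-\omega_j\|_{\beta_0}\leq C_2\Lambda_j^{-1/(kK)},\qquad
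\|\omega_{j+1}-\omega_j\|_3\leq2\Lambda_j^K .
$$
Choose $t>0$ so small that $tK<(1-t)/(kK)$ and
$\beta:=\beta_0+t(3-\beta_0)<2$. By interpolation, $\omega_j$ converges in
$C^\beta$ to some $\omega\in\K^+$, with $\|\omega-\omega_0\|_0\leq\delta$ and
$\|\omega\|_{\beta_0}\leq A$.

By Proposition 3.3, $\Phi(\omega_j)\to\Phi(\omega)$ weakly, while $D_j\to0$
uniformly. Hence $\Psi(\omega_j)\to\Phi(\omega)$. In the case of Theorem A, this
says that $\Phi(\omega)=\Psi$. In the case of Theorem B, the convergence is in
$L^2$ by (5.2). The orthogonality of $\Psi(\omega_j)$ to exact forms with
respect to $\omega_j$ then passes to the limit, so $\Phi(\omega)$ is
harmonic. \qed

\section{Proof of Theorem C}

Let $\xi$ be the holomorphic vector field associated with a generic element of
the Lie algebra of the compact torus. Its zeros $z_1,\dots,z_e$ are
nondegenerate and correspond to the vertices of $\Delta$. Normalize $\xi$ so
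that the corresponding component $\theta_0$ of $\mu$ satisfies
$\iota_\xi\omega_0=(\sqrt{-1}/2\pi)\bar\partial\theta_0$. For
$\omega=\omega_0+\ddc u$, put $\theta_\omega:=\theta_0+\xi u$. Then
$$
\iota_\xi\omega=\frac{\sqrt{-1}}{2\pi}\,\bar\partial\theta_\omega,\qquad
\ddc\theta_\omega=\mathcal L_\xi\omega,\qquad
\theta_\omega(z_i)=\theta_0(z_i).
$$
Differentiation along a path shows that $\int_M\theta_\omega\,\omega^n$ is
independent of $\omega\in\K$, and by approximation the same holds on $\K^+$.

We first recall Bando's identity (\cite{B}; see also \cite{F}). For
$\omega\in\K$, Bott's residue formula \cite{Bo}, applied to the equivariant
class $c_1(L)\,c_n(M)$, gives
$$
\int_M\theta_\omega\,c_n(\omega)
-n\int_M\omega\wedge c_n(\nabla\xi,F,\dots,F)=\sum_{i=1}^e\theta_0(z_i).
$$
With its index lowered, $\nabla\xi$ is the complex Hessian of $\theta_\omega$.
The curvature tensor is symmetric in its pair of matrix indices and its pair of
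form indices. Exchanging these pairs in the determinant, we see that the second
integrand is a constant multiple of $\ddc\theta_\omega\wedge c_{n-1}(\omega)$,
which is exact. Hence
$$
\int_M\theta_\omega\,c_n(\omega)=\sum_{i=1}^e\theta_0(z_i),\qquad\omega\in\K .
\leqno{(6.1)}
$$

Now let $\omega\in\K^+$, and suppose that $c_n(\omega)$ is a continuous form.
Put $\theta_\ell:=\theta_{\omega^{(\ell)}}$. Then $\theta_\ell\to\theta_\omega$
uniformly, and $\ddc\theta_\ell=\mathcal L_\xi\omega^{(\ell)}$ is uniformly
bounded. By Proposition 3.3 and (6.1),
$$
\int_M\theta_\ell\,c_n(\omega)=\sum_{i=1}^e\theta_0(z_i)
-\int_M\ddc\theta_\ell\wedge D_\ell .
$$
Letting $\ell\to0$, we obtain
$$
\int_M\theta_\omega\,c_n(\omega)=\sum_{i=1}^e\theta_0(z_i).
\leqno{(6.2)}
$$

Since $\|\theta_\omega-\theta_0\|_0\leq C\|\omega-\omega_0\|_0$ and $\xi$ is
generic, (6.2) proves (b).

If $c_n(\omega)$ is harmonic, then it equals $e\,\omega^n/\int_M\omega_0^n$. In
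this case (6.2) says that the mean of $\theta_0$ with respect to $\omega_0^n$
equals the mean of its values at the $z_i$. As $\xi$ is generic, the barycenter
of $\Delta$ is then the mean of its vertices.

For the blow-up of $\Bbb P^n$ at a point,
$\Delta=\{t\in\Bbb R^n_{\geq0}\,;\,a\leq\sum t_i\leq b\}$ with $0<a<b$. The mean
of $\sum t_i$ over the vertices is $(a+b)/2$. Its mean over $\Delta$ is larger,
because the volume of the slice $\sum t_i=s$ is proportional to $s^{n-1}$. This
proves (a). \qed

\medskip
{\em Remark $6.3$.} For $2\leq k<n$, Theorem A is false with $\K$ in place of
$\K^+$, for every $\Phi$. Fix local coordinates at a point. The $N$-jet of
$\Phi(\omega)$ there is a smooth function of the $(N+4)$-jet of a local
potential, and so depends on $\binom{N+4+2n}{2n}$ real parameters. On the other
hand, we may add to a representative of $\Phi(M)$ the $\ddc$ of a real form with
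components $f_{I\bar J}\,dz^I\wedge d\bar z^J$, supported near the point, where
$I,J\subset\{2,\dots,n\}$ have $k-1$ elements. This changes the coefficient of
$dz^1\wedge d\bar z^1\wedge dz^I\wedge d\bar z^J$ by a nonzero constant multiple
of $\partial^2f_{I\bar J}/\partial z^1\partial\bar z^1$. So the $N$-jets of
$\binom{n-1}{k-1}^2\geq4$ real components can be prescribed arbitrarily, which
gives at least $4\binom{N+2n}{2n}$ parameters. For large $N$ this exceeds the
previous number. By Sard's theorem, a generic smooth representative of $\Phi(M)$
is not the $\Phi$-form of any smooth K\"ahler metric.

\end{document}
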